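\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\DeclareMathOperator{\csd}{depth}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Colorful simplicial depth and symmetric games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Adiprasito, Brinkmann, Padrol, Pat\'ak, Pat\'akov\'a, and Sanyal used
    homology to obtain the sharp upper bound on the number of colorful
    simplices that contain the origin. We give a short proof of their theorem
    by double counting. A skew-symmetric form turns every colorful simplex
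    into a symmetric zero-sum game. Sorting the simplices by the support of
    the optimal strategy expresses the bound as a sum of nonnegative integers,
    in which each simplex containing the origin contributes $1$. For generic
    configurations in even dimension, this also yields an exact formula for
    the colorful simplicial depth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Carath\'eodory's theorem, $d+1$ points of a set in $\R^d$ are enough to
witness that the origin lies in its convex hull. B\'ar\'any~\cite{Barany}
discovered that, given $d+1$ such sets, one can take a single point from each.

\begin{thm}[Colorful Carath\'eodory Theorem]\label{thm:CC}
    If each of the finite sets $C_0,\dots,C_d \subset \R^d$ has the origin in
    its convex hull, then $0 \in \conv(p_0,\dots,p_d)$ for some $p_0 \in
    C_0,\dots,p_d \in C_d$.
\end{thm}

This note is about the number of such choices. We follow the terminology
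of~\cite{ABPPPS}. Let $d \ge 1$. A \Defn{colorful configuration} in $\R^d$ is
a family $C = \{C_0,\dots,C_d\}$ of nonempty finite sets, the color classes.
Points of different colors count as different even if they occupy the same
position. The configuration is \Defn{centered} if the origin lies in the
relative interior of every $\conv(C_i)$. A \Defn{colorful simplex} is a set,
possibly empty, with at most one point of each color. It is \Defn{hitting} if
it has $d+1$ points and their convex hull contains the origin. The
\Defn{colorful simplicial depth} $\csd(C)$ counts the hitting simplices.
Finally, $C$ is in \Defn{relative general position} if the origin lies in the
convex hull of no colorful simplex with $d$ points, and hence of none with
fewer.

The study of the extreme values of $\csd(C)$ goes back to Deza, Huang,
Stephen, and Terlaky~\cite{DHST}. For classes of size $d+1$ in general
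position, each with the origin in the interior of its convex hull, they
conjectured that
\[
    1 + d^2 \ \le \ \csd(C) \ \le \ 1 + d^{d+1}.
\]
The lower bound is now a theorem of Sarrabezolles~\cite{Sarrabezolles}.

\subsection{The upper bound}
Adiprasito, Brinkmann, Padrol, Pat\'ak, Pat\'akov\'a, and Sanyal established
the upper bound for classes of arbitrary sizes.

\begin{thm}[{\cite[Thm.~1.2]{ABPPPS}}]\label{thm:upper}
    If $C = \{C_0,\dots,C_d\}$ is a centered colorful configuration in
    relative general position in $\R^d$, with classes of sizes $n_0,\dots,n_d
    \ge 2$, then
    \[
        \csd(C) \ \le \ 1 + \prod_{i=0}^d (n_i - 1).
    \]
\end{thm}

The bound is attained for all $n_0,\dots,n_d$; see~\cite[Ex.~1.3]{ABPPPS}. By
way of Gale duality, it also implies a conjecture of Burton on normal
surfaces~\cite[Sect.~1.3]{ABPPPS}.

The proof in~\cite{ABPPPS} shows that the complex of colorful simplices
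avoiding the origin has reduced Betti number $1$ in dimension $d-1$. To this
end, any two configurations are joined by a sequence of flips, the Betti
number is followed through a flip, and it is computed for one configuration by
collapses. Related complexes have since been used to prove extensions of
Theorem~\ref{thm:CC}; see~\cite{BKZ,BP}.

Our goal is a proof of Theorem~\ref{thm:upper} by counting alone. It is given
in full in Section~\ref{sec:upper}. From convexity it needs only the
separation theorem and the classical Carath\'eodory theorem. It uses no
topology, no induction, and neither Theorem~\ref{thm:CC} nor any result
of~\cite{ABPPPS}. The idea is already visible in the plane.

\begin{example}\label{ex:plane}
    Let $d = 2$ and suppose that no line through the origin contains two
    points of different colors. Count the colorful simplices with a minus sign
    for every color they miss. The total is $(n_0-1)(n_1-1)(n_2-1)$. The empty
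    simplex contributes $-1$ and every hitting triangle contributes $1$. Each
    remaining simplex has a unique vertex $p$ such that its other vertices lie
    to the left of the directed line from $0$ to $p$. If the two other colors
    have $k$ and $l$ points to the left of this line, then the simplices that
    belong to $p$ contribute $kl - k - l + 1 = (k-1)(l-1)$. For a centered
    configuration $k,l \ge 1$, so this is nonnegative and the bound follows.
\end{example}

\subsection{Symmetric games}
To extend Example~\ref{ex:plane}, we need a substitute for the vertex $p$.
``To the left of'' is the sign of a $2 \times 2$ determinant, and we replace
this determinant by a skew-symmetric bilinear form $\omega$. A colorful
simplex $S$ then becomes a symmetric zero-sum game: two players pick vertices
$p,q \in S$, and the first one receives $\omega(p,q)$ from the second. The
substitute is the support of the optimal mixed strategy.

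The facts about games that we use are known, and we include their short
proofs. Optimal strategies exist by von Neumann's minimax
theorem~\cite{vonNeumann}. That the optimal strategy of a generic symmetric
game is unique and has support of odd size goes back to
Kaplansky~\cite{Kaplansky}, Fisher and Ryan~\cite{FisherRyan}, and Laffond,
Laslier, and Le~Breton~\cite{LLL}; see also Brandl~\cite{Brandl}.
Proposition~\ref{prop:weights} and Lemma~\ref{lem:partition} are versions of
these facts. Charging a triangle to its angularly first vertex is the standard
way to compute planar simplicial depth~\cite{RousseeuwRuts};
see~\cite{ZasenkoStephen} for the colorful setting. Sorting subsets by the
basis of an optimum is familiar from the work of Clarkson~\cite{Clarkson} and
of G\"artner and Welzl~\cite{GaertnerWelzl}. Our signed count is, up to sign,
the reduced Euler characteristic that appears in~\cite[Lem.~2.2]{ABPPPS}. What
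is new, to our knowledge, is the use of games to split this count into
nonnegative terms. In Section~\ref{sec:formula} we read off an exact formula
for the depth.

\section{A counting proof of the upper bound}\label{sec:upper}

For even $d$, equip $\R^d$ with the bilinear form
\[
    \omega(x,y) \ := \ \sum_{j=1}^{d/2} (x_{2j-1}\,y_{2j} - x_{2j}\,y_{2j-1}).
\]
It satisfies $\omega(x,y) = -\omega(y,x)$ and, in particular, $\omega(x,x) =
0$. We call a nonempty colorful simplex $T$ \Defn{neutral} if there are
weights $\lambda_p \ge 0$, for $p \in T$, with sum $1$ such that the point $x
= \sum_{p \in T} \lambda_p\, p$ satisfies
\begin{equation}\label{eq:neutral}
    \omega(x,q) \ = \ 0 \qquad \text{for all } q \in T.
\end{equation}
Single points are neutral, and so are hitting simplices, for which we can take
$x = 0$. A colorful configuration in even dimension is \Defn{generic} if all
its neutral simplices have an odd number of points. We write $M(S) \subseteq
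\{0,\dots,d\}$ for the set of colors missing from a colorful simplex $S$.

\begin{prop}\label{prop:weights}
    Let $T$ be a neutral simplex of a generic configuration. Then its weights
    are positive and unique. The point $x_T := x$ that they define satisfies
    $\omega(x_T,q) \neq 0$ for all $q \in C_i$ with $i \in M(T)$.
\end{prop}
\begin{proof}
    If $\lambda_p = 0$, then $T \setminus \{p\}$ is neutral. If $\omega(x,q) =
    0$ for a point $q$ of a missing color, then $T \cup \{q\}$ is neutral.
    Both are impossible, as these simplices have even size. The
    equations~\eqref{eq:neutral} are linear in the weights. So if two systems
    of weights existed, we could move along the line through them until some
    weight first vanishes, which we have just excluded.
\end{proof}

A small perturbation, with one extra color if $d$ is odd, reduces
Theorem~\ref{thm:upper} to generic configurations.

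\begin{lem}\label{lem:generic}
    Let $d \ge 1$ be arbitrary and let $C$ be as in Theorem~\ref{thm:upper}.
    Then there is a centered generic configuration $C'$ in even dimension such
    that $\csd(C') \ge \csd(C)$ and $\prod_i (|C'_i| - 1) = \prod_i (|C_i| -
    1)$.
\end{lem}
\begin{proof}
    If $d$ is even, set $D := d$. If $d$ is odd, set $D := d+1$, identify
    $\R^d$ with $\R^d \times \{0\} \subset \R^D$, and add the class $C_D :=
    \{e_D,-e_D\}$, where $e_1,\dots,e_D$ is the standard basis. Put $C'_i :=
    g_i(C_i)$ for linear maps $g_0,\dots,g_D$ of $\R^D$ close to the identity.
    Then $C'$ is centered and the two products agree.

    By relative general position and Carath\'eodory's theorem, a hitting
    simplex $S$ of $C$ has the origin in the interior of its convex hull in
    $\R^d$. It therefore stays hitting when its vertices move slightly within
    $\R^d$. For even $d$, this shows that its image $S'$ in $C'$ is hitting.
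    For odd $d$, it applies to the projection of $S'$ to $\R^d$ along $e :=
    g_D(e_D)$. Hence $\conv(S')$ contains a multiple of $e$, and $S' \cup
    \{e\}$ or $S' \cup \{-e\}$ is hitting. In both cases $\csd(C') \ge
    \csd(C)$.

    It remains to make $C'$ generic. Take points $p_1,\dots,p_{2m}$ of
    distinct colors, so that $2m \le D$, and let $p'_1,\dots,p'_{2m}$ be their
    images in $C'$. If these form a neutral simplex, then $\det\bigl(
    \omega(p'_j,p'_k) \bigr)_{j,k} = 0$. This determinant is a polynomial in
    the entries of $g_0,\dots,g_D$, and it is not the zero polynomial. Indeed,
    the points $p_j$ are nonzero by relative general position and have
    distinct colors, so some choice of maps gives $p'_j = e_j$ for all $j$,
    and then the determinant is $1$. There are finitely many such polynomials,
    so we can choose the $g_i$ arbitrarily close to the identity with none of
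    them vanishing.
\end{proof}

For a neutral simplex $T$ of a generic configuration and a color $i \in M(T)$,
define
\[
    k_i(T) \ := \ \bigl| \{ q \in C_i : \omega(x_T,q) > 0 \} \bigr|.
\]
The upper bound is a consequence of the following identity, which does not
require centeredness.

\begin{thm}\label{thm:identity}
    Let $d$ be even and let $C$ be a generic colorful configuration in $\R^d$
    with classes of sizes $n_0,\dots,n_d$. Then
    \begin{equation}\label{eq:identity}
        \sum_{T \text{ neutral}} \ \prod_{i \in M(T)} \bigl(k_i(T) - 1\bigr)
        \ = \ 1 + \prod_{i=0}^d (n_i - 1).
    \end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
    By Lemma~\ref{lem:generic}, we may assume that $d$ is even and that $C$ is
    centered and generic. Let $T$ be neutral and $i \in M(T)$. The linear
    function $\omega(x_T,\cdot)$ has no zero on $C_i$ by
    Proposition~\ref{prop:weights}, and it is not negative on all of $C_i$
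    because $0 \in \conv(C_i)$. Thus $k_i(T) \ge 1$, and every term on the
    left of~\eqref{eq:identity} is nonnegative. A hitting simplex is neutral
    and misses no color, so its term is the empty product $1$. Hence the
    left-hand side is at least $\csd(C)$.
\end{proof}

To prove the identity, we assign to every nonempty colorful simplex the
support of its optimal strategy.

\begin{lem}\label{lem:partition}
    In a generic configuration, every nonempty colorful simplex $S$ contains
    exactly one neutral simplex $T$ such that
    \begin{equation}\label{eq:optimal}
        \omega(x_T,q) \ > \ 0 \qquad \text{for all } q \in S \setminus T.
    \end{equation}
\end{lem}
\begin{proof}
    \emph{Existence:} Some $x \in \conv(S)$ satisfies $\omega(x,q) \ge 0$ for
    all $q \in S$. Otherwise the polytope $\{ (\omega(x,q))_{q \in S} : x \in
    \conv(S) \}$ would be disjoint from the nonnegative orthant of $\R^S$.
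    Strict separation would then give numbers $\mu_q \ge 0$ with sum $1$ such
    that $\sum_q \mu_q\, \omega(x,q) < 0$ for all $x \in \conv(S)$. For $x =
    \sum_q \mu_q\, q$ this reads $\omega(x,x) < 0$, which is false.

    Write such a point as a convex combination $x = \sum_{q \in S} \lambda_q\,
    q$ and let $T := \{ q \in S : \omega(x,q) = 0 \}$. From $0 = \omega(x,x) =
    \sum_q \lambda_q\, \omega(x,q)$ we get $\lambda_q = 0$ for all $q \notin
    T$. So $T$ is neutral with $x_T = x$, and~\eqref{eq:optimal} holds.

    \emph{Uniqueness:} Suppose that $T$ and $U$ both qualify. On $S$, the
    function $\omega(x_T,\cdot)$ is nonnegative and vanishes exactly on $T$.
    As the weights of $U$ are positive, $\omega(x_T,x_U) \ge 0$, with equality
    only if $U \subseteq T$. Likewise $\omega(x_U,x_T) \ge 0$, with equality
    only if $T \subseteq U$. These two numbers add up to zero, and so $T = U$.
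\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
    We compute $\sum_S (-1)^{|M(S)|}$, taken over all colorful simplices $S$,
    in two ways. A colorful simplex is obtained by choosing, for each color
    $i$, one of $n_i$ points or nothing. So the sum equals $\prod_{i=0}^d
    (n_i-1)$.

    On the other hand, the empty simplex contributes $(-1)^{d+1} = -1$, and
    Lemma~\ref{lem:partition} assigns every other simplex to exactly one
    neutral simplex $T$. By~\eqref{eq:optimal}, the simplices assigned to $T$
    are precisely those obtained from $T$ by adding, for each color $i \in
    M(T)$, one of $k_i(T)$ points or nothing. Together they contribute
    $\prod_{i \in M(T)} (k_i(T) - 1)$. Comparing the two counts
    gives~\eqref{eq:identity}.
\end{proof}

This completes the proof of Theorem~\ref{thm:upper}. Of the assumption that
$C$ is centered, it used only that $0 \in \conv(C_i)$ for all $i$.

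\section{An exact formula}\label{sec:formula}

We close by recording what the identity says about the gap in
Theorem~\ref{thm:upper}.

\begin{cor}\label{cor:formula}
    Let $d$ be even and let $C$ be a generic colorful configuration in $\R^d$
    with classes of sizes $n_0,\dots,n_d$. Then
    \[
        \csd(C) \ = \ 1 + \prod_{i=0}^d (n_i - 1) \ - \!
        \sum_{\substack{T \text{ neutral} \\ |T| < d}} \ \prod_{i \in M(T)}
        \bigl(k_i(T) - 1\bigr).
    \]
    If $C$ is also centered, then it attains the upper bound if and only if
    every neutral simplex $T$ with $|T| < d$ misses a color $i$ for which
    $k_i(T) = 1$.
\end{cor}
\begin{proof}
    No neutral simplex has $d$ points. So the formula follows from
    Theorem~\ref{thm:identity} once we show that a neutral simplex $T$ with
    $d+1$ points is hitting. If $x_T \neq 0$, then $T$ lies in the hyperplane
    $\{ y : \omega(x_T,y) = 0 \}$ and is affinely dependent. Adding a small
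    multiple of an affine dependence to the positive weights of $T$ produces a
    second system of weights, contrary to Proposition~\ref{prop:weights}.
    Hence $0 = x_T \in \conv(T)$. The last statement holds because $k_i(T) \ge
    1$ for centered configurations.
\end{proof}

For centered configurations, the results of~\cite[Sect.~2]{ABPPPS} identify
the same gap with the top Betti number of the complex of colorful simplices
that avoid the origin. Our argument bypasses the homology of this complex and
does not reprove those results. Combined with them,
Corollary~\ref{cor:formula} gives an explicit formula for that Betti number in
the generic, even-dimensional case.

\end{document}
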